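\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\zb{\bar z}
\newcommand\hb{\bar h}
\newcommand\Yb{\bar Y}
\newcommand\Wb{\bar W}
\newcommand\rb{\bar\rho}
\newcommand\half{\tfrac12}
\newcommand\cS{\mathcal S}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}

\begin{document}

\title{Finiteness of the scalar gap in the conformal bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81T40; Secondary 33C67, 40E05, 44A15}
\keywords{Conformal bootstrap, crossing equation, conformal block, scalar gap, shift operator, Tauberian theorem}

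\begin{abstract}
For the crossing equation of four identical scalars in a unitary conformal field theory, we show that the dimension of the lightest exchanged scalar is bounded in terms of the external dimension and the dimension $d$ of space alone. This holds for every $d\geq2$ and every external dimension above the unitarity bound, and the bound is always certified by finitely many derivatives at the crossing-symmetric point. We also determine the asymptotic density of the exchanged scalars, which is not accessible by Lorentzian inversion. The proofs use an integral transform annihilating all blocks of non-zero spin, a shift operator for the Casimir equation, and a light-cone analysis of the spectra which the transform fails to detect.
\end{abstract}

\maketitle

\section*{Introduction}

The four-point function of a real scalar primary $\phi$ of dimension $\delta$ in a unitary conformal field theory on $\R^d$ is encoded in a function $G$ of two cross-ratios. It satisfies
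\begin{equation}\label{eq:crossing}
G=\int g_{\Delta,\ell}\,d\mu(\Delta,\ell),\qquad
G(z,\zb)=\Bigl(\frac{z\zb}{(1-z)(1-\zb)}\Bigr)^{\delta}G(1-z,1-\zb).
\end{equation}
Here, $g_{\Delta,\ell}$ is the conformal block of dimension $\Delta$ and even spin $\ell$. The positive measure $\mu$ records the squared coefficients of the primaries in the operator product $\phi\times\phi$.

The numerical conformal bootstrap began with the discovery by Rattazzi, Rychkov, Tonni, and Vichi \cite{rrtv} that \eqref{eq:crossing} forces the presence of a light scalar: apart from the identity, $\phi\times\phi$ contains a primary of spin zero whose dimension is at most a number $f_d(\delta)$ independent of the theory. They obtained such a number for $d=2,4$ and small $\delta$, from a linear combination of derivatives at $z=\zb=\half$ found by computer. Bounds of this kind have since been computed in many cases \cite{prv,gz}, and certified numerical bounds are now available \cite{reehorst}. Each computation covers a bounded range of $\delta$, and the method deteriorates as $\delta$ grows; see the discussion of the ``large $\Delta$ problem'' in \cite[Section 12.4]{rychkov}.

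This leaves the question whether $f_d(\delta)$ is finite for all $\delta$. To our knowledge, it has not even been proved in general that $\phi\times\phi$ contains any scalar other than the identity. The analytic bounds of \cite{hr,mazac,mp} concern the lightest operator regardless of its spin. The light-cone bootstrap \cite{fkps,kz,pqr} produces operators of large spin. Lorentzian inversion \cite{ch} and dispersive sum rules \cite{cmrs} reach down to spin two, but not to spin zero. For the same reason, the asymptotic formula of Mukhametzhanov and Zhiboedov for the density of primaries of a fixed spin was derived only for $\ell>1$, and its status for $\ell=0$ was left open \cite[Equation (1.4) and footnote 4]{mz}.

\medskip\noindent
In this paper, we answer these questions for every $d\geq2$ and every $\delta>\nu:=\frac d2-1$. We prove that $f_d(\delta)$ is finite and locally bounded, and that a derivative functional of finite order establishing a bound always exists (Theorem~\ref{th:gap}). We also prove that the scalar part $\mu_0$ of $\mu$ obeys
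\begin{equation}\label{eq:intro-asym}
\int_1^\Lambda 4^\Delta\Delta^{a+\frac{3d}2-1-4\delta}\,d\mu_0(\Delta)\sim
\frac{2^{3d+1-4\delta}\,\pi\,\Gamma(\frac d2)}{\Gamma(\delta)^2\,\Gamma(\delta-\nu)^2}\cdot\frac{\Lambda^a}{a}\qquad(\Lambda\to\infty)
\end{equation}
for all $a>0$, if the identity has coefficient one (Theorem~\ref{th:asym}). For $a=4(\delta-\nu)-2$, this is the formula of \cite{mz} at spin zero. In particular, $\phi\times\phi$ contains infinitely many scalars. At the excluded value $\delta=\nu>0$, the field is free, and $\phi^2$ is the only such scalar. We assume neither a discrete spectrum, nor a twist gap, nor a stress tensor.

The proof has three ingredients. The first is an integral of $G$ over the exterior of an ellipsoid, which vanishes on every block of non-zero spin. It takes the place of an inversion formula. Its form is suggested by the description of blocks in terms of pairs of hyperbolic geodesics \cite{hkps}, though we verify its properties by direct computation. The second is a quartic operator built from a shift operator for the Casimir equation, of the type introduced in \cite{koornwinder,opdam} and applied to blocks in \cite{do2}. As in the method of Casimir-singular terms \cite{sd}, its powers amplify the singularity of $G$ in the crossed channel. They amplify it so much that the integral localizes near a point where its integrand is positive.

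These two ingredients suffice for \eqref{eq:intro-asym}, but not for a bound independent of the theory. A sequence of solutions with growing scalar gap may converge, after rescaling, to a solution in which the identity is absent. All primaries of such a limit might lie at the zeros of the amplification factor. The third ingredient is a light-cone argument which shows that this is incompatible with positivity and even spins.

The last step of the proof is a compactness argument. It gives no estimate for the size of $f_d(\delta)$, and we do not determine its growth as $\delta\to\infty$.

\medskip\noindent
The facts on conformal blocks which we take from the literature are listed in Section~\ref{sec:prelim}. The quartic operator and the integral transform are constructed in Section~\ref{sec:blocks}. In Section~\ref{sec:solutions}, we show that every non-zero solution of \eqref{eq:crossing} contains arbitrarily heavy scalars. The two main theorems are deduced in Section~\ref{sec:main}.

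\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $d\geq2$ is an integer, $\nu=\frac d2-1$, $\delta>\nu$, and $\N=\{0,1,2,\dotsc\}$. The unitary spectrum $\Sigma$ consists of the \emph{identity} $(0,0)$, the pairs $(\Delta,0)$ with $\Delta>\nu$, and the pairs $(\Delta,\ell)$ with $\ell\geq2$ even and $\Delta\geq\ell+2\nu$. Its elements are called \emph{primaries}, and those with $\ell=0$ are called \emph{scalars}. We put $h=\half(\Delta-\ell)\geq0$ and $\hb=\half(\Delta+\ell)$.

Besides $z$, we use the coordinates $\rho$, $W$, $Y$ given by
\[
z=\frac{4\rho}{(1+\rho)^2},\qquad W=\frac2z-1=\frac{\rho+\rho^{-1}}2,\qquad Y=\frac{1-z}z=\frac{W-1}2=\frac{(1-\rho)^2}{4\rho},
\]
and their barred counterparts. Barred variables are independent of unbarred ones, except on the \emph{Euclidean slice}, where they are their complex conjugates. The disc $|\rho|<1$ corresponds to $z\notin[1,\infty)$. Let $\Omega=\C\setminus((-\infty,0]\cup[1,\infty))$; then $z\in\Omega$ if and only if $Y\notin(-\infty,0]$. Square brackets, as in $g[\rho,\rb]$, indicate that a function is written in the coordinates $\rho,\rb$.

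Let $C_j$ be the Gegenbauer polynomial of degree $j$ and index $\nu$, normalized by $C_j(1)=1$. For real $p,q$ with $q-p\in\N$, let
\[
P_{p,q}(z,\zb)=(z\zb)^{\frac{p+q}2}\,C_{q-p}\Bigl(\frac{z+\zb}{2\sqrt{z\zb}}\Bigr).
\]
This is a convex combination of the monomials $z^{p+i}\zb^{q-i}$, $0\leq i\leq q-p$. We call $p+q$ its degree.

The block of the identity is $1$. The following properties of the blocks $g=g_{\Delta,\ell}$ are standard; see \cite{do1,hr,prer,kqr}, and \cite{prv} for a survey.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B1} For $|z|,|\zb|<1$, we have $g=\sum_{m,m'\in\N}A_{mm'}P_{h+m,\hb+m'}(z,\zb)$, where $A_{00}=1$, $A_{mm'}\geq0$, and only terms with $h+m\leq\hb+m'$ occur.
\item\label{B2} For $|\rho|,|\rb|<1$, there is an expansion of $g$ in the $P_{h+m,\hb+m'}(\rho,\rb)$ with non-negative coefficients, in which $m+m'$ is even. The blocks and their derivatives depend continuously on $\Delta$.
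\item\label{B3} We have $Dg=\half\bigl(\Delta(\Delta-d)+\ell(\ell+d-2)\bigr)g$, where
\[
D=z^2\partial_z(1-z)\partial_z+\zb^2\partial_{\zb}(1-\zb)\partial_{\zb}+\frac{2\nu z\zb}{z-\zb}\bigl((1-z)\partial_z-(1-\zb)\partial_{\zb}\bigr).
\]
\item\label{B4} As $\zb\to0$, the function $\zb^{-h}g$ tends to a positive multiple of $k_{\hb}(z):=z^{\hb}\,{}_2F_1(\hb,\hb;2\hb;z)$.
\end{enumerate}

\begin{definition}
A \emph{solution} is a positive Borel measure $\mu$ on $\Sigma$ such that $G=\int g\,d\mu$ is finite at $z=\zb=r$ for all $r\in(0,1)$ and satisfies \eqref{eq:crossing} on $(0,1)^2$. The mass of the identity is allowed to be zero.
\end{definition}

Four-point functions of unitary theories give solutions \cite{prer}. A solution is finite on bounded sets, by \ref{B1}. By \ref{B2},
\begin{equation}\label{eq:dom}
\bigl|g[\rho,\rb]\bigr|\leq g\bigl[|\rho|,|\rb|\bigr],\qquad g[r,r]\leq(r/r_0)^\Delta g[r_0,r_0]\quad(0<r\leq r_0<1).
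\end{equation}
Hence $G$ is holomorphic on $\Omega^2$ and satisfies \eqref{eq:crossing} there. We may differentiate under the integral sign, and insert polynomial weights in $\Delta$ and $\ell$. Again by \ref{B2}, on the Euclidean slice every block is invariant under $\rho\mapsto-\rho$. This map is the same as $W\mapsto-W$, and as $z\mapsto z/(z-1)$.

\section{A shift operator and a projection for conformal blocks}\label{sec:blocks}

In this section, we construct the two operators on which the paper is based. The crossing equation is not yet used.

\subsection{Basic setup}

We regard symmetric functions on the Euclidean slice as axially symmetric functions of $x=(\xi,\eta)\in\R\times\R^{d-1}$, by setting $W=\xi+i|\eta|$. Let $e=(1,0)$, so that $|x-e|=2|Y|$. The blocks are real analytic off the segment $[-e,e]$ and even in $\xi$. The level set $|\rho|=e^{-\sigma}$ is an ellipsoid with foci $\pm e$, and $|\rho|\leq1/|x|$.

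Let $\vartheta=x\cdot\nabla$, and let $\square$ be the Laplacian of $\R^d$. On axially symmetric functions,
\begin{equation}\label{eq:box}
\square=\partial_Y\partial_{\Yb}-\frac{\nu}{Y-\Yb}(\partial_Y-\partial_{\Yb}).
\end{equation}
Put $\omega=Y\Yb(1+Y)(1+\Yb)$. For $\alpha=0,1$, let $w_\alpha=|W-\Wb|^{2\nu}\omega^\alpha$ and
\[
D_\alpha=w_\alpha^{-1}\bigl(\partial_W\,w_\alpha(W^2-1)\partial_W+\partial_{\Wb}\,w_\alpha(\Wb^2-1)\partial_{\Wb}\bigr).
\]
Then $D_0=D$, and $D_\alpha$ is formally symmetric for the measure $\omega^\alpha dx$. Writing $W$ in polar form, one finds
\begin{equation}\label{eq:Dalpha}
D_\alpha=\vartheta(\vartheta+d-1+2\alpha)+\half(1-|x|^2)\square-\partial_\xi^2 .
\end{equation}

\subsection{The quartic operator}

Define $E=\square\circ\omega\circ\square$.

\begin{lemma}\label{lem:shift}
We have $\square D_0=(D_1+d+2)\square$ and $DE=ED$.
\end{lemma}

\begin{proof}
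The first identity follows from \eqref{eq:Dalpha} and the relations $\square\vartheta=(\vartheta+2)\square$ and $\square|x|^2=|x|^2\square+4\vartheta+2d$. Its adjoint with respect to $dx$ reads $D_0\square\omega=\square\omega(D_1+d+2)$. Composing the two gives the second identity.
\end{proof}

From now on, $P_{p,q}$ without arguments means $P_{p,q}(Y,\Yb)$. On the Euclidean slice, it is $|Y|^{2p}$ times a harmonic polynomial in $x-e$ of degree $j=q-p$. Thus $\square P_{p,q}=p(q+\nu)P_{p-1,q-1}$. The Gegenbauer recursion reads
\[
(Y+\Yb)P_{p,q}=\alpha_jP_{p,q+1}+(2-\alpha_j)P_{p+1,q},
\]
where $\alpha_0=2$ and $\alpha_j=\frac{j+2\nu}{j+\nu}$ for $j\geq1$. Therefore,
\begin{equation}\label{eq:EP}
\begin{split}
EP_{p,q}=p(q+\nu)\bigl[\,&p(q+\nu)P_{p-1,q-1}+\alpha_j\,p(q+\nu+1)P_{p-1,q}\\
&+(2-\alpha_j)(p+1)(q+\nu)P_{p,q-1}+(p+1)(q+\nu+1)P_{p,q}\bigr].
\end{split}
\end{equation}
Iterating this, we obtain the following lemma.

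\begin{lemma}\label{lem:En}
The function $E^nP_{p,q}$ is a linear combination of functions $P_{p',q'}$ with $p-p',\,q-q'\in\{0,\dotsc,n\}$. Its coefficients are $O_n((1+|p|+|q|)^{4n})$. The coefficient of $P_{p-n,q-n}$ is
\[
w_n(p,q)=\prod_{i=0}^{n-1}(p-i)^2(q+\nu-i)^2 .
\]
If $p\in\N$, then only terms with $p'\in\N$ occur. If $q+\nu\in\N$, then only terms with $q'+\nu\in\N$ occur.
\end{lemma}

The next statement is a form of the quartic Casimir equation of \cite{do2}.

\begin{proposition}\label{prop:eigen}
We have $Eg=\lambda g$, where $\lambda=\hb(\hb-1)(h-\nu)(h-\nu-1)$.
\end{proposition}

\begin{proof}
Since $z/(z-1)=-1/Y$, property \ref{B1} gives $g=\sum\pm A_{mm'}P_{-\hb-m',-h-m}$ for $|Y|>1$ on the Euclidean slice. By \eqref{eq:EP}, the function $Eg-\lambda g$ is a series of the same form without the term $m=m'=0$. By Lemma~\ref{lem:shift}, it satisfies the equation in \ref{B3}. Suppose that it is non-zero, and let $P_{p,q}$ be a term of its highest degree $-\Delta-N$, where $N\geq1$. With $j=q-p$, Equation \eqref{eq:Dalpha} gives
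\[
(\Delta+N)(\Delta+N-d)+j(j+d-2)=\Delta(\Delta-d)+\ell(\ell+d-2).
\]
This is possible only for countably many $\Delta$. The claim follows by continuity.
\end{proof}

\subsection{The scalar projection}

For $\sigma>0$ and an axially symmetric function $F$, define
\[
\cS[F](\sigma)=\int_0^\infty\!\!\int_0^\pi F\bigl(W=\cosh t\,\cosh(\sigma+i\theta)\bigr)\cosh^{d-1}t\,\sin^{d-2}\theta\,d\theta\,dt .
\]
The domain of integration is the region $|\rho|\leq e^{-\sigma}$. Since $|W|\geq\cosh t\sinh\sigma$, we have
\begin{equation}\label{eq:far}
\cS\bigl[|x|^{-\gamma}\bigr](\sigma)\leq C_\gamma\,\sigma^{-\gamma}\qquad(\gamma>d-1).
\end{equation}
In particular, $\cS[g_{\Delta,\ell}]$ exists for $\Delta>d-1$ and is continuous in $\Delta$. This range includes all primaries with $\ell\geq2$, since they have $\Delta\geq d$.

\begin{proposition}\label{prop:proj}
If $\ell\geq2$, then $\cS[g_{\Delta,\ell}]=0$. If $\Delta>d-1$, then
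\begin{equation}\label{eq:Sscalar}
\cS[g_{\Delta,0}](\sigma)=c_\Delta\,(2\cosh\sigma)^{-\Delta}\,{}_2F_1\bigl(\tfrac\Delta2,\tfrac\Delta2;\Delta-\nu;\cosh^{-2}\sigma\bigr),
\end{equation}
where $c_\Delta=4^\Delta\int_0^\infty\cosh^{d-1-\Delta}t\,dt\int_0^\pi\sin^{d-2}\theta\,d\theta$.
\end{proposition}

The proof rests on an intertwining relation. Let
\[
J=\cosh\sigma\sinh^{d-1}\sigma,\qquad L=\half J^{-1}\partial_\sigma J\partial_\sigma .
\]

\begin{lemma}\label{lem:intertwine}
For every block with $\Delta>d-1$, we have $L\cS[g]=\cS[Dg]$.
\end{lemma}

\begin{proof}
Put $a=\cosh^2\sigma$, $b=\sinh^2\sigma$, and $Q=\xi^2/a+|\eta|^2/b-1$. In the coordinates $(t,\theta)$, we have $Q=\sinh^2t$. Hence, up to a constant factor,
\[
\cS[F]=\int_{\R^d}F\,J^{-1}Q_+^{-1/2}\,dx .
\]
Let
\[
R=\frac{\xi^2}{a^2}+\frac{|\eta|^2}{b^2},\qquad T=\frac1a+\frac{d-1}b,\qquad T'=\frac{d-1}b-\frac1a .
\]
From $a-b=1$, we get $abR=(a+b)(Q+1)-|x|^2$ and $\xi^2/a^2=Q+1-bR$. Differentiation in $\sigma$ gives
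\begin{gather*}
\partial_\sigma Q=-2\sqrt{ab}\,R,\qquad\partial_\sigma^2Q=6(a+b)R-8(Q+1),\\
\partial_\sigma\log J=\sqrt{ab}\,T,\qquad\partial_\sigma^2\log J=-T'.
\end{gather*}
By \eqref{eq:Dalpha}, we have $DQ^s=sQ^{s-1}DQ+s(s-1)Q^{s-2}\Theta$, where
\begin{align*}
DQ&=2(d+1)(Q+1)+(1-|x|^2)T-2/a,\\
\Theta&=4(Q+1)^2+2(1-|x|^2)R-4\xi^2/a^2\\
&=2abR^2+Q\bigl(4(Q+1)-2(a+b)R\bigr).
\end{align*}
Using $(a+b)T=2d+T'$ and $T-2/a=T'$, these identities combine to
\[
JL(J^{-1}Q_+^s)-DQ_+^s=(2s+1)\Bigl[s\bigl((a+b)R-2(Q+1)\bigr)Q_+^{s-1}+\half T'Q_+^s\Bigr]
\]
for $\operatorname{Re}s>2$. The distributions $Q_+^s$ continue analytically in $s$, with poles only at the negative integers. At $s=-\half$, we conclude that $(L-D)(J^{-1}Q_+^{-1/2})=0$.

Since $D$ is symmetric for $dx$, it follows that $L\cS[F]=\cS[DF]$ for smooth $F$ of compact support. Apply this to $\chi(x/r)g$, where $\chi$ is a radial cut-off function, and let $r\to\infty$. The derivatives of $g$ of order $k$ are $O(|x|^{-\Delta-k})$, so that \eqref{eq:far} permits the passage to the limit, in the sense of distributions in $\sigma$.
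\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
With $\varepsilon=e^{-\sigma}$, we have
\[
z=\frac{4\varepsilon}{(e^{i\theta}+\varepsilon^2e^{-i\theta})\cosh t+2\varepsilon}
\]
on the domain of integration, and $\zb$ is obtained by changing the sign of $\theta$. By \ref{B1}, the block is therefore $(\varepsilon/\cosh t)^\Delta$ times a holomorphic function of $\varepsilon$ near $0$, bounded uniformly in $t$ and $\theta$. Thus $\cS[g]$ is $\varepsilon^\Delta$ times a convergent power series in $\varepsilon$.

By Lemma~\ref{lem:intertwine} and \ref{B3}, it is also an eigenfunction of $L$. If it is non-zero, with leading term $\varepsilon^{\Delta+N}$, then
\[
N(2\Delta+N-d)=\ell(\ell+d-2).
\]
For fixed $\ell\geq2$, this holds only for finitely many $\Delta\geq d$. By continuity, $\cS[g]=0$ for all $\Delta$. For $\ell=0$, the leading term is $c_\Delta\varepsilon^\Delta$. The eigenvalue equation is hypergeometric in $\cosh^{-2}\sigma$, and \eqref{eq:Sscalar} is its only solution with this behaviour.
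\end{proof}

\section{The scalar spectrum of a solution}\label{sec:solutions}

Our aim in this section is the following result.

\begin{theorem}\label{th:heavy}
Let $\mu\neq0$ be a solution. Then for every $\Lambda$, the scalars with $\Delta>\Lambda$ have positive mass.
\end{theorem}

The proof divides into two cases, according to the following notion.

\begin{definition}
A primary is \emph{exceptional} if $h-\delta\in\N$ or $\hb+\nu-\delta\in\N$.
\end{definition}

If a primary is not exceptional, then $w_n(h-\delta,\hb-\delta)>0$ for all $n$. The identity is not exceptional, because $\delta>\nu$.

\subsection{Estimates near the foci}

Fix a solution $\mu$ and $\Lambda\geq d$. Let $\mu_0$ be the restriction of $\mu$ to the scalars, and put
\[
Z_n(\sigma)=\int_{\Delta>\Lambda}\lambda^n\,\cS[g_{\Delta,0}](\sigma)\,d\mu_0(\Delta).
\]
By \eqref{eq:crossing}, the function $G$ extends real analytically to $\R^d\setminus\{\pm e\}$. Let $U$ be the ball $|Y|\leq\half$, and $1_U$ its indicator function. In the estimates below, $\sigma\to0$, and the implied constants may depend on $\mu$, $\Lambda$, and $n$.

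\begin{lemma}\label{lem:local}
We have $Z_n(\sigma)=2\,\cS[1_UE^nG](\sigma)+O(\sigma^{-4\delta-d})$.
\end{lemma}

\begin{proof}
Write $G=G'+G''$, where $G''$ is the contribution of the scalars with $\Delta\leq\Lambda$. All primaries in $G'$ have $\Delta\geq d$. By \eqref{eq:dom}, we have $E^nG'=O(|x|^{-d})$ for $|x|\geq2$. Propositions~\ref{prop:eigen} and \ref{prop:proj} and Fubini's theorem give $Z_n=\cS[E^nG']$.

The eigenvalue $\lambda$ is bounded on the primaries in $G''$. By \eqref{eq:dom} and \eqref{eq:crossing}, on the region $|\rho|\leq e^{-\sigma}$ we thus have
\[
|E^nG''|\leq C\,G[e^{-\sigma},e^{-\sigma}]=O(\sigma^{-4\delta}).
\]
Moreover, $E^nG$ is bounded on $\{|x|\leq2\}\setminus(U\cup-U)$. Hence $E^nG'$ differs from $1_{U\cup-U}E^nG$ by $O(\sigma^{-4\delta}|x|^{-d})$ on this region. Now use \eqref{eq:far} and the evenness in $\xi$.
\end{proof}

\begin{lemma}\label{lem:homog}
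Let $M>d$. Then $\cS[1_U|Y|^{-M}]=O(\sigma^{d-2M})$. If $p+q=-M$ and $q-p=j$, then
\[
\cS[1_UP_{p,q}](\sigma)=\sigma^{d-2M}\bigl(I_j(M)+o(1)\bigr),
\]
locally uniformly in $M$. The function $I_j$ is continuous, and $I_j(M)>0$ for all sufficiently large $M$.
\end{lemma}

\begin{proof}
On the domain of integration, we have
\[
4|Y|^2=(\cosh\sigma-\cosh t\cos\theta)^2+\sinh^2\sigma\sinh^2t .
\]
We also have $2|Y|\geq|\eta|\geq\sinh\sigma\sin\theta$. Finally, $2|Y|\geq\cosh\sigma-1$, this being the distance from the focus to the ellipsoid. On $U$, we have $\theta\leq\frac\pi2$, and so
\[
|Y|\geq c\,\sigma(\sigma+\theta+\sinh t).
\]
The part $t\geq1$ of either integral is therefore $O(\sigma^{-M})=o(\sigma^{d-2M})$. In the part $t\leq1$, substitute $(\sigma t,\sigma\theta)$ for $(t,\theta)$. Then $\sigma^{-2}Y$ tends to $Y_0=\frac14\bigl((1+i\theta)^2+t^2\bigr)$. The function $(1+t+\theta)^{-M}\theta^{d-2}$ is an integrable majorant. This proves both estimates, with
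\begin{equation}\label{eq:I}
I_j(M)=\int_0^\infty\!\!\int_0^\infty|Y_0|^{-M}\,C_j(\cos\arg Y_0)\,\theta^{d-2}\,d\theta\,dt .
\end{equation}
Now $|4Y_0|^2=1+2(t^2+\theta^2)+(t^2-\theta^2)^2$ attains its minimum only at the origin, where $C_j(\cos\arg Y_0)=1$. As $M\to\infty$, the normalized measure $|Y_0|^{-M}\theta^{d-2}d\theta\,dt$ concentrates there. Hence $I_j(M)>0$ for large $M$.
\end{proof}

\begin{proposition}\label{prop:positive}
Assume that the non-exceptional primaries have positive mass, and let $n$ be sufficiently large. Then $Z_n(\sigma)>0$ for small $\sigma$. If the identity has mass one, then
\begin{equation}\label{eq:Zasym}
Z_n(\sigma)\sim2\,w_n(-\delta,-\delta)\,I_0(2n+2\delta)\,\sigma^{d-4\delta-4n}.
\end{equation}
\end{proposition}

\begin{proof}
The map $z\mapsto z/(z-1)$ sends $1-z$ to $-Y$. Thus, \eqref{eq:crossing} and \ref{B1} give
\[
G=\int\sum_{m,m'}(-1)^{m+m'}A_{mm'}\,P_{h-\delta+m,\,\hb-\delta+m'}\,d\mu\qquad(0<|Y|<1)
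\]
on the Euclidean slice. Here, $\int\sum A_{mm'}r^{\Delta+m+m'}d\mu=G(r,r)$ is finite for $r<1$. We may therefore apply $E^n$ term by term. By Lemma~\ref{lem:En}, any collection of resulting terms whose degrees are all at least $\gamma$ sums to $O(|Y|^\gamma)$ on $U$.

Let $\Delta_0$ be the essential infimum of $\Delta$ over the non-exceptional primaries. Let $\Sigma'$ be the set of non-exceptional primaries with $\Delta<\Delta_0+\half$. It has finite mass and bounded spins. Put $M=2n+2\delta-\Delta_0$.

Consider the terms $P_{p',q'}$ produced by an exceptional primary. By Lemma~\ref{lem:En}, either $q'\geq p'\geq0$, or $q'\geq-\nu$ and $p'\geq-\delta-n$. In both cases, the degree is at least $-n-\delta-\nu$, which exceeds $-M+\half$ for large $n$. Among the terms produced by the other primaries, the only ones of degree less than $-M+\half$ are the $P_{h-\delta-n,\hb-\delta-n}$ coming from $\Sigma'$. Hence, on $U$,
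\[
E^nG=\int_{\Sigma'}w_n(h-\delta,\hb-\delta)\,P_{h-\delta-n,\,\hb-\delta-n}\,d\mu+O\bigl(|Y|^{-M+\frac12}\bigr).
\]

Take $n$ so large that $2M-1\geq4\delta+2d$, and that $I_\ell>0$ on $[M-\half,M]$ for all spins $\ell$ in $\Sigma'$. Lemmas~\ref{lem:local} and \ref{lem:homog} give
\[
\sigma^{2M-d}Z_n(\sigma)=2\int_{\Sigma'}w_n(h-\delta,\hb-\delta)\bigl(I_\ell(M+\Delta_0-\Delta)+o(1)\bigr)\sigma^{2(\Delta-\Delta_0)}\,d\mu+O(\sigma),
\]
where $o(1)$ is uniform on $\Sigma'$. For small $\sigma$, the integrand is positive. The part of $\Sigma'$ where $\Delta<\Delta_0+\frac14$ has positive mass, so the integral is at least $c\sqrt\sigma$ for some $c>0$. This proves the first claim. If the identity has mass one, then $\Delta_0=0$, and \eqref{eq:Zasym} follows by dominated convergence.
\end{proof}

\subsection{Exceptional spectra}

In the remaining case, we leave the Euclidean slice and let $\zb\to1$ at fixed $z$.

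\begin{proposition}\label{prop:exceptional}
No non-zero solution is concentrated on the exceptional primaries.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is such a solution. It is atomic, and all of its atoms have $\hb>0$ and $h\in\delta+\half\mathbb Z$. Let $h_0$ be the least value of $h$ which occurs. By \ref{B2} and \ref{B4}, the function $\zb^{-h_0}G$ is holomorphic in $(z,\sqrt{\zb})$ near $\Omega\times\{0\}$. Its value at $\zb=0$ is
\[
c(z)=\sum_{\ell\text{ even}}c_\ell\,k_{h_0+\ell}(z),\qquad c_\ell\geq0,
\]
where $c_\ell>0$ precisely if $\mu$ has an atom with $h=h_0$ and spin $\ell$. Put $p=h_0-\delta$. By \eqref{eq:crossing},
\begin{equation}\label{eq:lightcone}
G=\Yb^{p}\,\Phi\bigl(Y,\sqrt{\Yb}\bigr),\qquad f(Y):=\Phi(Y,0)=Y^{-\delta}\,c\Bigl(\frac Y{1+Y}\Bigr),
\end{equation}
where $\Phi$ is holomorphic near $(\C\setminus(-\infty,0])\times\{0\}$. We determine the behaviour of $f$ at $Y=\infty$, $-1$, and $0$.

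\smallskip
\emph{The point $Y=\infty$.} By \ref{B1}, we have $G=\sum_{k\in\N}z^{h_0+k/2}\gamma_k(\zb)$ on $(0,1)^2$, with $\gamma_k\geq0$. For every $z\in(0,1)$, the function $\Yb^{-p}G$ converges to $f$ as $\zb\to1$. Hence $\limsup_{\zb\to1}\sum_k\Yb^{-p}\gamma_k(\zb)r^{k/2}<\infty$ for each $r<1$. Passing to a subsequence along which all $\Yb^{-p}\gamma_k$ converge, we obtain
\[
f=\sum_{k\in\N}f_k\,z^{h_0+k/2}\qquad(0<z<1),\qquad f_k\geq0.
\]
On the other hand, $k_{\hb}(1-z)$ is asymptotic to a positive multiple of $\log(1/z)$ as $z\to0$, whenever $\hb>0$. Thus $z^{-\delta}f\to\infty$, and the leading exponent of the series is $\delta-\beta$ for some $\beta>0$. It follows that $p<0$, and that
\begin{equation}\label{eq:c}
c(1-z)=z^{-\beta}\varphi(\sqrt z)
\end{equation}
for small $z\in\Omega$, where $\varphi$ is holomorphic near $0$ and $\varphi(0)>0$.

\smallskip
\emph{The point $Y=-1$.} For $\operatorname{Im}Y>0$, Pfaff's transformation gives
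\[
k_{\hb}\Bigl(\frac Y{1+Y}\Bigr)=e^{i\pi\hb}k_{\hb}(-Y).
\]
Since the spins are even, the phase is the same for all terms of $c$. So, by \eqref{eq:c},
\begin{equation}\label{eq:minusone}
f(Y)=e^{i\pi h_0}\,Y^{-\delta}(1+Y)^{-\beta}\varphi\bigl(\sqrt{1+Y}\bigr)
\end{equation}
for $Y$ near $-1$ in the upper half-plane.

\smallskip
\emph{The point $Y=0$.} As $h_0<\delta$, the atoms with $h=h_0$ must satisfy $\hb+\nu-\delta\in\N$. Therefore, $Y^\nu f(Y)$ is holomorphic at $Y=0$.

\smallskip
We now apply $E^n$ to \eqref{eq:lightcone}. By \eqref{eq:box},
\[
E^nG=\Yb^{p-n}\Bigl(\prod_{i=0}^{n-1}(p-i)^2\cdot\cD^nf(Y)+O\bigl(\sqrt{\Yb}\bigr)\Bigr),\qquad
\cD=Y^{-\nu}\partial_Y\,Y(1+Y)\,\partial_YY^\nu .
\]
The product is positive, because $p<0$. Let $n$ be even. Then $E^nG=\int\lambda^ng\,d\mu$ is a positive superposition of blocks, so that $|E^nG[\rho,\rb]|\leq E^nG[|\rho|,\rb]$ for $\rb\in(0,1)$. Letting $\rb\to1$, we get
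\begin{equation}\label{eq:compare}
\bigl|\cD^nf(Y(\rho))\bigr|\leq\cD^nf\bigl(Y(|\rho|)\bigr)
\end{equation}
for non-real $\rho$ in the unit disc.

Take $\rho=-1+se^{-i\pi/4}$ and let $s\to0+$. Then $1+Y(\rho)\sim is^2/4$ and $Y(|\rho|)\sim s^2/8$. The operator $\cD$ preserves holomorphy of $Y^\nu f$ at $0$. Hence the right-hand side of \eqref{eq:compare} is $O(s^{-2\nu})$. Near $Y=-1$, the operator $\cD$ sends $(1+Y)^{-\beta}$ to $-\beta^2(1+Y)^{-\beta-1}$, up to less singular terms. By \eqref{eq:minusone}, the left-hand side of \eqref{eq:compare} is asymptotic to a positive multiple of $s^{-2\beta-2n}$. For $n\geq\nu$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heavy}]
We may assume $\Lambda\geq d$. By Proposition~\ref{prop:exceptional}, the hypothesis of Proposition~\ref{prop:positive} holds. Hence $Z_n$ does not vanish identically for large $n$, and so $\mu_0((\Lambda,\infty))>0$.
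\end{proof}

\section{The scalar gap and the density of scalars}\label{sec:main}

\subsection{Existence of a derivative functional}

For $s\in\Sigma$, let $\hat g_s=g_s/g_s(\half,\half)$ and
\[
F_s(z,\zb)=\bigl((1-z)(1-\zb)\bigr)^\delta\hat g_s(z,\zb)-(z\zb)^\delta\hat g_s(1-z,1-\zb).
\]
For a solution $\mu$, the finite measure $\hat\mu=g_s(\half,\half)\mu$ satisfies $\int F_s\,d\hat\mu=0$.

\begin{theorem}[Finiteness of the scalar gap]\label{th:gap}
Let $d\geq2$ and $\delta>\nu$, and let $I\subset(\nu,\infty)$ be compact, possibly empty. There are an integer $N$ and a real functional
\[
\alpha(F)=\sum_{i+j\leq N}\alpha_{ij}\,\partial_z^i\partial_{\zb}^jF\bigl(\half,\half\bigr)
\]
such that $\alpha(F_s)>0$ for all $s\in\Sigma$, except possibly for the scalars with $\Delta\in(\nu,N)\setminus I$. In particular, every non-zero solution gives positive mass to these scalars. The same $N$ and $\alpha$ work for all external dimensions in a neighbourhood of $\delta$.
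\end{theorem}

For $I=\emptyset$, this gives $f_d(\delta)\leq N$. The proof is preceded by an estimate for binomial sums. Let
\[
b_k(\gamma)=\sum_{r=0}^k(-1)^r\binom\gamma{k-r}\binom{2\delta}r .
\]

\begin{lemma}\label{lem:moments}
There is a constant $C$, depending only on $\delta$, with the following property. If $k\geq1$ and $\pi$ is a probability measure on $[0,\infty)$ with finite $k$th moment and $\int b_k\,d\pi=0$, then $\int\gamma^k\,d\pi\leq(Ck)^k$.
\end{lemma}

\begin{proof}
Let $K=4+6\delta$. We have $\bigl|\binom{2\delta}r\bigr|\leq(1+2\delta)^r$. If $\gamma\geq Kk$, then
\[
0<\binom\gamma{k-r}\leq\Bigl(\frac k{\gamma-k}\Bigr)^r\binom\gamma k .
\]
So the $r$th term of $b_k$ is at most $3^{-r}\binom\gamma k$ in modulus, and $b_k(\gamma)\geq\half\binom\gamma k\geq\half(\gamma/k)^k$. If $\gamma\leq Kk$, then $\bigl|\binom\gamma i\bigr|\leq e^{\gamma+k}$ for $i\leq k$, so that $|b_k(\gamma)|\leq C_1^k$. Together, these give $\int\gamma^kd\pi\leq(Kk)^k+2(C_1k)^k$.
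\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
By \ref{B1}, there is a probability measure $\pi_s$ on $\Delta+\N$ such that $\hat g_s(z,z)=\int(2z)^\gamma d\pi_s(\gamma)$. The moments $m_k(s)=\int(1+\gamma)^kd\pi_s$ are continuous in $s$. Again by \ref{B1}, the derivatives of $F_s$ of order $k$ at $(\half,\half)$ are $O_k(m_k(s))$. For odd $k$, the coefficient of $w^k$ in $F_s\bigl(\frac{1-w}2,\frac{1-w}2\bigr)$ is
\begin{equation}\label{eq:diag}
-2^{1-2\delta}\int b_k\,d\pi_s .
\end{equation}

Let $N>\nu$ be odd, and let $\Sigma_N$ be $\Sigma$ with the scalars $\Delta\in(\nu,N)\setminus I$ removed. It is closed in $\R^2$. Let $V_N(s)$ be the vector of all derivatives of $F_s$ of order at most $N$ at $(\half,\half)$, divided by $m_N(s)$. The closure $K_N$ of $V_N(\Sigma_N)$ is compact.

If $0$ is not in the convex hull of $K_N$, then some functional $\alpha$ is bounded below on $K_N$ by a positive constant. Since $V_N(s)$ is continuous in $\delta$, uniformly in $s$, this persists for nearby external dimensions. Applying $\alpha$ to $\int F_s\,d\hat\mu=0$ shows that no non-zero solution is concentrated on $\Sigma_N$. It thus remains to exclude that $0$ lies in the convex hull of $K_N$ for every odd $N>\nu$.

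Suppose that it does. A point of $K_N\setminus V_N(\Sigma_N)$ is a limit along a sequence with $\Delta\to\infty$. Along such a sequence, $m_k/m_N\to0$ for $k<N$, and $m_N^{-1}\int b_N\,d\pi_s\to1/N!$. So at any such point, all derivatives of order less than $N$ vanish, and the coefficient \eqref{eq:diag} for $k=N$ has one fixed non-zero value. A finite convex combination representing $0$ can therefore not consist of such points alone. Discarding them and normalizing, we obtain a finitely supported probability measure $\hat\mu_N$ on $\Sigma_N$ with
\begin{equation}\label{eq:jets}
\int\partial_z^i\partial_{\zb}^jF_s\bigl(\half,\half\bigr)\,d\hat\mu_N(s)=0\qquad(i+j<N).
\end{equation}

By \eqref{eq:diag} and Lemma~\ref{lem:moments}, the measure $\int\pi_s\,d\hat\mu_N$ has $k$th moment at most $(Ck)^k$ for all odd $k<N$. As $\gamma\geq\Delta$ on the support of $\pi_s$, the $\hat\mu_N$ are tight. A subsequence converges weakly to a probability measure $\hat\mu$ on $\bigcap_N\Sigma_N$. Since $m_k^{(k+1)/k}\leq m_{k+1}$, each $m_k$ is uniformly integrable. Hence $\hat\mu$ satisfies \eqref{eq:jets} for all $i,j$, and $\pi=\int\pi_s\,d\hat\mu$ satisfies the moment bounds for all odd $k$.

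It follows that $\pi$ has an exponential moment. Thus, for $G=\int\hat g_s\,d\hat\mu$, the value $G(r,r)$ is finite for some $r>\half$. By \ref{B1}, the function $G$ is holomorphic near $(\half,\half)$, and by \eqref{eq:jets}, it satisfies the crossing equation there.

Let $r_0$ be the supremum of all $r<1$ for which $G(r,r)=\int(2r)^\gamma d\pi$ is finite. If $r_0<1$, then the crossing equation continues $G(r,r)$ analytically across $r_0$. This contradicts Landau's theorem that the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, \S5]{widder}. So $r_0=1$, and the crossing equation holds on $(0,1)^2$ by analyticity.

Therefore, $\hat\mu/g_s(\half,\half)$ is a non-zero solution whose scalars all have $\Delta\in\{0\}\cup I$. This contradicts Theorem~\ref{th:heavy}.
\end{proof}

\subsection{Asymptotic density}

We conclude by inverting \eqref{eq:Zasym}.

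\begin{theorem}[Density of scalars]\label{th:asym}
Let $d\geq2$ and $\delta>\nu$, and let $\mu$ be a solution in which the identity has mass one. Then \eqref{eq:intro-asym} holds for every $a>0$.
\end{theorem}

\begin{proof}
Take $n$ so large that \eqref{eq:Zasym} holds and $\kappa:=4n+4\delta-d>2d$. Fix an integer $k>\kappa/2$, and use the cut-off $\Lambda=2k$ in the definition of $Z_n$. For the scalars above the cut-off, we have $h=\Delta/2>k$ and $\lambda>0$.

By Euler's integral for ${}_2F_1$, Equation \eqref{eq:Sscalar} may be written as
\begin{gather*}
\cS[g_{\Delta,0}](\sigma)=B_\Delta\,h^\nu\,\cK_h(\sigma),\qquad
B_\Delta=\frac{2^{-\Delta}c_\Delta\,\Gamma(2h-\nu)}{\Gamma(h)\Gamma(h-\nu)},\\
\cK_h(\sigma)=\int_0^h\Bigl(1-\frac rh\Bigr)^{h-1}\Bigl(1+\frac{h\sinh^2\sigma}r\Bigr)^{-h}\frac{dr}{r^{\nu+1}} .
\end{gather*}
Stirling's formula gives $B_\Delta\sim4^\Delta B$, where $B=2^{-\nu-2}\sqrt\pi\,\Gamma(\frac{d-1}2)/\Gamma(\frac d2)$.

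Put $u=h\sigma$. As $\sigma\to0$, we have
\[
\cK_h(\sigma)\longrightarrow\cK(u):=\int_0^\infty e^{-r-u^2/r}\,\frac{dr}{r^{\nu+1}},
\]
locally uniformly in $u>0$. Moreover, $(1-r/h)^{h-1}\leq e^{-r/2}$, and $(1+v/h)^h\geq(v/j)^j$ for $v>0$ and $1\leq j\leq h$. Taking $j=d$ and $j=k$, we get
\begin{equation}\label{eq:Kbound}
\cK_h(\sigma)\leq C\min\bigl(u^{-2d},u^{-2k}\bigr).
\end{equation}

Let $m$ be the measure $\lambda^nB_\Delta h^\nu\mu_0$, regarded as a measure in the variable $h>k$. With $C_1=2w_n(-\delta,-\delta)I_0(2n+2\delta)$, Equation \eqref{eq:Zasym} reads
\[
\int\cK_h(\sigma)\,dm(h)\sim C_1\sigma^{-\kappa}.
\]
By positivity, $m([T,2T])=O(T^\kappa)$. Hence the images of $\sigma^\kappa m$ under $h\mapsto h\sigma$ are vaguely precompact on $(0,\infty)$. Let $m_\infty$ be a limit point as $\sigma\to0$. Since $2d<\kappa<2k$, the bound \eqref{eq:Kbound} controls both tails, and
\[
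\int\cK(yu)\,dm_\infty(u)=C_1y^{-\kappa}\qquad(y>0).
\]
The measure $C_2u^{\kappa-1}du$ satisfies the same equation if
\[
C_2=\frac{2C_1}{\Gamma(\frac\kappa2)\Gamma(\frac\kappa2-\nu)},
\]
because the Mellin transform of $\cK$ is $\half\Gamma(\frac s2)\Gamma(\frac s2-\nu)$.

This transform has no zeros on the line $\operatorname{Re}s=\kappa$. By Wiener's theorem \cite[Chapter 9]{rudin}, an integrable function on $\R$ whose Fourier transform has no zeros annihilates no non-zero bounded function by convolution. In the variable $\log u$, the measure $u^{-\kappa}(m_\infty-C_2u^{\kappa-1}du)$ becomes a bounded function upon convolution with any test function. It therefore vanishes. As the limit point was arbitrary, $m([0,T])\sim C_2T^\kappa/\kappa$.

Since $\lambda^nB_\Delta h^\nu\sim B\,4^\Delta h^{4n+\nu}$, integration by parts now gives \eqref{eq:intro-asym} for all $a>0$, with the constant
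\[
\frac{2^{d+\nu-4\delta}\,C_2}{B}=\frac{2^{d+\nu+2-4\delta}\,w_n(-\delta,-\delta)\,I_0(2n+2\delta)}{B\,\Gamma(\frac\kappa2)\,\Gamma(\frac\kappa2-\nu)} .
\]
In particular, this expression does not depend on $n$, and we evaluate it by letting $n\to\infty$. We have
\[
w_n(-\delta,-\delta)=\frac{\Gamma(\delta+n)^2\,\Gamma(\delta-\nu+n)^2}{\Gamma(\delta)^2\,\Gamma(\delta-\nu)^2},
\]
and Laplace's method applied to \eqref{eq:I} gives
\[
I_0(2n+2\delta)\sim16^{n+\delta}\,\tfrac{\sqrt\pi}4\,\Gamma\bigl(\tfrac{d-1}2\bigr)(2n)^{-d/2}.
\]
By Stirling's formula, the limit is $2^{3d+1-4\delta}\pi\,\Gamma(\frac d2)\,\Gamma(\delta)^{-2}\,\Gamma(\delta-\nu)^{-2}$.
\end{proof}

\end{document}
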